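# An elementary proof of the Florence–Reichstein theorem on forms of $\overline M_{0,n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Florence and Reichstein proved that forms of $\overline M_{0,n}$ are rational for odd $n$ and can fail to be retract rational for even $n$. We prove the first statement by solving one system of linear equations, and the second by applying unique factorization twice. The same arguments give the stronger versions due to Hassett, Tschinkel and Zhang.

## 1. Introduction

Throughout, $F$ is a field of characteristic $\ne 2$ and $n\ge5$. An $F$-variety $X$ is *retract rational* if there are composable rational maps $X\dashrightarrow\mathbb A^d\dashrightarrow X$ over $F$ whose composite is the identity. A *biquadratic extension* is a Galois field extension with group $(\mathbb Z/2)^2$. A field is *Euclidean* if it has an ordering in which every positive element is a square.

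### Known results

Florence and Reichstein [FR, Theorem 1.2] proved the following.

- If $n$ is odd and $F$ is infinite, every $F$-form of $\overline M_{0,n}$ is rational.
- If $n$ is even, $\operatorname{Br}_2(F)\neq0$ and $\sqrt{-1}\in F$, some $F$-form is not retract rational.

They reduce to Noether's problem for the groups $(\mathrm{GL}_2\times R_{E/F}\mathbb G_m)/\mathbb G_m$. For odd $n$ they analyse a torus quotient of a Grassmannian through an auxiliary equivariant map. For even $n$ they use nonabelian Galois cohomology, versal torsors and Faddeev's exact sequence.

Hassett, Tschinkel and Zhang [HTZ] extended the odd case to finite fields, using the Gelfand–MacPherson correspondence and Schubert calculus. They extended the even case to every field with a biquadratic extension, by showing that $H^1(G,\operatorname{Pic}\overline M_{0,n})=\mathbb Z/2$ for a Klein four-group $G\subset S_n$.

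**A necessary correction.** The September 2017 preprint of [FR] states the even case assuming only $\operatorname{Br}_2(F)\ne0$. That statement is false for $F=\mathbb R$; see part (d) below. The proof of Proposition 7.1 there takes $F(\sqrt{a_1a_2})$ to be a subfield of the quaternion algebra $(a_1,a_2)$, whereas the product of the standard generators has square $-a_1a_2$. The statement above is the published one, as recorded in [HTZ, §1].

### What is proved here

**Theorem.**

**(a)** If $n$ is odd, every $F$-form of $\overline M_{0,n}$ is rational over $F$.

**(b)** If $n$ is even and $F$ has a biquadratic extension, some $F$-form of $\overline M_{0,n}$ is not retract rational over $F$.

**(c)** If $\operatorname{Br}_2(F)\neq0$ and $F$ is not Euclidean, then $F$ has a biquadratic extension. In particular, (b) applies when $\operatorname{Br}_2(F)\ne0$ and $\sqrt{-1}\in F$.

**(d)** Every real form of $\overline M_{0,n}$ is rational over $\mathbb R$, although $\operatorname{Br}_2(\mathbb R)\neq 0$.

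Parts (a)–(c) contain the published theorem of [FR] and both extensions in [HTZ]. They also prove the preprint's statement for all non-Euclidean fields. Part (d) shows that this restriction cannot simply be dropped. For $n=6$, part (d) is due to Avilov [A, Proposition 2.9], and [HTZ] gives generalizations.

What is new is the proofs of (a) and (b). They use no torsors, Brauer groups, Picard groups, cohomology or intersection theory. We quote two theorems, both also used in [FR], and only to translate hypotheses. The equality $\operatorname{Aut}\overline M_{0,n}=S_n$ tells us what the forms are, and Merkurjev's theorem is used for (c).

## 2. Description of the forms

Over any field of characteristic $\ne2$, the natural map $S_n\to\operatorname{Aut}\overline M_{0,n}$ is an isomorphism for $n\geq5$ ([BM] over $\mathbb C$; [FM, Theorem A.2 and Remark A.4] in general). By Galois descent, the $F$-forms are therefore the following varieties $X_I$.

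Take a finite Galois extension $K/F$ with group $G$, and a $G$-set $I$ of $n$ labels. Over $K$, the variety $X_I$ is $\overline M_{0,n}$. Its general point is a configuration $(y_i)_{i\in I}$ of distinct points of $\mathbb P^1$, modulo $\mathrm{PGL}_2$. Its function field $K(X_I)$ is generated by the cross-ratios of the $y_i$. The group $G$ acts on this field by its action on $K$ and by permuting the labels, and $F(X_I)=K(X_I)^G$.

## 3. Odd $n$: proof of (a)

Write $n=2s+1$, and first let $F$ be infinite. By the primitive element theorem, each orbit of $I$ can be identified with the set of conjugates of an element of $K$. Translating by elements of $F$ makes these sets disjoint. So we may assume that $I$ is a $G$-stable subset of $K$.

Let $\mathrm{Gr}$ be the Grassmannian of pencils (two-dimensional subspaces) in the space of polynomials in $t$ of degree $\le s$. It is rational over $F$, of dimension $2(s-1)=n-3=\dim X_I$. So (a) follows from the next statement.

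**Proposition.** *The map*
$$\Phi:\mathrm{Gr}\dashrightarrow X_I,\qquad \langle p,q\rangle\longmapsto\big([p(\alpha):q(\alpha)]\big)_{\alpha\in I}$$
*is birational over $F$.*

*Proof.* A general pencil gives $n$ distinct points, because $\langle1,t\rangle$ does. Changing the basis $p,q$ moves these points by an element of $\mathrm{PGL}_2$. Thus $\Phi$ is a well-defined rational map. It is Galois-equivariant, hence defined over $F$.

Let $\Omega=K(\mathrm{Gr})$, and let $V$ be the generic pencil, defined over $\Omega$. Let $L\subset\Omega$ be the subfield generated over $K$ by the cross-ratios of $\Phi(V)$. This is the function field of the image of $\Phi$ over $K$. Since the dimensions agree, it suffices to show that $L=\Omega$, that is, that $V$ has a basis in $L[t]$.

Choose a basis $p,q$ of $V$ for which three of the points are $0,1,\infty$. Then for every $\alpha\in I$,
$$[p(\alpha):q(\alpha)]=[a_\alpha:b_\alpha]\quad\text{with } a_\alpha,b_\alpha\in L .$$
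Consider the equations
$$b_\alpha P(\alpha)=a_\alpha Q(\alpha)\qquad(\alpha\in I)$$
for polynomials $P,Q$ of degree $\le s$. These are $2s+1$ homogeneous linear equations over $L$ in $2s+2$ unknowns, so they have a solution $(P,Q)\ne(0,0)$ in $L[t]^2$.

The polynomial $Pq-Qp$ has degree $\le2s$ and vanishes at the $2s+1$ elements of $I$. Hence $Pq=Qp$. Now $p,q$ are coprime and one of them has degree $s$, since these are open conditions satisfied by $\langle1,t^s\rangle$. Therefore $(P,Q)=\lambda(p,q)$ with $\lambda\in\Omega^*$, and $P,Q$ is the required basis. ∎

This is Cauchy's rational interpolation [C]. The arguments of [FR] and [HTZ] also end with a Grassmannian $\mathrm{Gr}(2,s+1)$, obtained there as a slice for a torus action.

**Finite fields.** This case is not part of the theorem of [FR], but it follows quickly. The Proposition holds over any field, for any $G$-stable subset of $K$ of odd size $\ge3$.

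If $G$ acts trivially on $I$, then $X_I=\overline M_{0,n}$ is rational. Otherwise $I$ contains an odd orbit of size $\ge3$, or else a fixed point together with an even orbit. Call this subset $J$. It embeds equivariantly in $K$ by the primitive element theorem.

A pencil has a unique basis in reduced echelon form. By the Proposition for $J$, a general point of $X_I$ therefore has a unique representative whose points labelled by $J$ are obtained by evaluating such a basis, and this representative depends rationally on the point. The remaining points are free affine coordinates, permuted by $G$. Hence $X_I$ is birational to the product of a Grassmannian and the affine space $R_{E/F}\mathbb A^1$, where $E$ is the étale algebra corresponding to $I\smallsetminus J$. ∎

## 4. Even $n$: proof of (b)

Let $K/F$ be biquadratic, with group $G=\{1,\sigma,\tau,\rho\}$, where $\rho=\sigma\tau$. Write $n=2m+2$, so that $m\ge2$. Let $X=X_I$, where $I=\{0,\infty,1,1',\dots,m,m'\}$ and
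$$\sigma=(0\ \infty)(2\ 2')\cdots(m\ m'),\qquad \tau=(0\ \infty)(1\ 1'),\qquad \rho=(1\ 1')\cdots(m\ m').$$

As in [HTZ], we use the coordinates of Losev and Manin [LM]. Move the points labelled $0,\infty$ to $0,\infty\in\mathbb P^1$. The other points then have coordinates $x_1,x_{1'},\dots,x_m,x_{m'}$, defined up to a common scalar. So $K(X)$ is the subfield of $K(x)=K(x_1,\dots,x_{m'})$ consisting of the homogeneous functions of degree $0$.

Since $z\mapsto 1/z$ exchanges $0$ and $\infty$, the action of $G$ on $K(X)$ is the restriction of the semilinear action on $K(x)$ given by
$$\sigma(x_j)=1/x_{\sigma j},\qquad\tau(x_j)=1/x_{\tau j},\qquad\rho(x_j)=x_{\rho j}.$$
In particular,
$$x_1\,\sigma(x_1)=1,\qquad x_2\,\tau(x_2)=1.\tag{1}$$
Write $N(f)=\prod_{\gamma\in G}\gamma(f)$, and write $f\sim g$ if $f/g\in K^*$.

**Lemma 1.** *If $X$ is retract rational, then every $u\in K(X)$ with $N(u)=1$ satisfies*
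$$u\sim\frac{\sigma(a)}{a}\cdot\frac{\tau(b)}{b}\qquad\text{for some }a,b\in K(X)^*.$$

*Proof.* Choose $\varphi:X\dashrightarrow\mathbb A^d$ and $\psi:\mathbb A^d\dashrightarrow X$ over $F$ with $\psi\varphi=\mathrm{id}$. Let $\mathfrak p$ be the kernel of $\varphi^*:K[t_1,\dots,t_d]\to K(X)$. It is a $G$-stable prime ideal. Let $\mathcal O$ be the localization at $\mathfrak p$. The map $\psi$ is defined at $\mathfrak p$ and sends it to the generic point of $X_K$. We thus have $G$-equivariant homomorphisms of $K$-algebras
$$K(X)\xrightarrow{\ \psi^*\ }\mathcal O\xrightarrow{\ \varphi^*\ }K(X)$$
whose composite is the identity.

Write the unit $\psi^*u$ as $f/g$, with polynomials $f,g\notin\mathfrak p$. Then $N(f)=N(g)$. The group $G$ permutes the irreducible polynomials, taken up to scalars. By unique factorization, $f$ and $g$ have the same number of irreducible factors in each orbit, counted with multiplicity.

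Pairing off these factors writes $f/g$ as a constant times a product of quotients $\gamma(\pi)/\pi$, with $\gamma\in G$ and $\pi\in\mathcal O^*$. Since
$$\frac{\rho(\pi)}{\pi}=\frac{\sigma(\tau\pi)}{\tau\pi}\cdot\frac{\tau\pi}{\pi},$$
we obtain $\psi^*u\sim(\sigma(A)/A)(\tau(B)/B)$ with $A,B\in\mathcal O^*$. Now apply $\varphi^*$. ∎

**Lemma 2.** *If $w\in K(x)^*$ is homogeneous and $\sigma(w)\sim1/w\sim\tau(w)$, then $\deg w$ is even.*

*Proof.* Write $w=f/g$ with coprime homogeneous polynomials $f,g$. The hypothesis gives $\rho(w)\sim w$. As $\rho$ is an automorphism of the polynomial ring $K[x]$, it follows that $\rho(f)\sim f$ and $\rho(g)\sim g$.

Next, $\sigma$ is an automorphism of the Laurent polynomial ring $K[x^{\pm1}]$. In this ring both sides of $\sigma(f)/\sigma(g)\sim g/f$ are in lowest terms. Hence
$$g/\sigma(f)\sim\mu$$
for some Laurent monomial $\mu$.

Since $\rho$ commutes with $\sigma$, we get $\rho(\mu)\sim\mu$. So $x_i$ and $x_{i'}$ have the same exponent in $\mu$ for every $i$, and $\deg\mu$ is even. Finally, $\deg\sigma(f)=-\deg f$, so
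$$\deg w\equiv\deg g+\deg f=\deg\mu\equiv0\pmod 2.\qquad ∎$$

*Proof of (b).* Suppose that $X$ is retract rational. By (1), the cross-ratio $u=x_1/x_2\in K(X)$ has $N(u)=1$. Take $a,b$ as in Lemma 1, and put
$$w:=x_1\,\frac{a}{\sigma(a)}\ \sim\ x_2\,\frac{\tau(b)}{b}.$$
By (1), the first expression gives $w\,\sigma(w)=1$, and the second gives $w\,\tau(w)\sim1$. But $w$ is homogeneous of degree $1$, contradicting Lemma 2. ∎

**Remark.** For $n=6$ the conjugates of $u$ generate $K(X)$. So $X$ is birational to the norm-one torus of $K/F$, the classical example of a nonrational torus. This explains the choice of $u$. The idea of Lemma 1 comes from the computation of $R$-equivalence on such tori by Colliot-Thélène and Sansuc [CTS].

## 5. The hypothesis on the Brauer group

*Proof of (c).* By Merkurjev's theorem [M], $\operatorname{Br}_2(F)$ is generated by classes of quaternion algebras. So some algebra $(a,b)$ is nonsplit, and then $a,b$ are nonsquares.

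Suppose that $F$ has no biquadratic extension. Then $F$ has exactly one nontrivial square class. Since $(a,-a)$ is split and $(a,b)$ is not, $-a$ is a square. Thus the nontrivial class is that of $-1$, and $(-1,-1)\cong(a,b)$ is nonsplit. This means that $-1$ is not a sum of two squares.

Every element of $F$ is a square or the negative of a square, so every sum of two squares must be a square. The squares are therefore the nonnegative elements of an ordering, and $F$ is Euclidean. ∎

*Proof of (d).* Take $K=\mathbb C$ in §2, and let $\kappa$ be complex conjugation.

Suppose that $\kappa$ fixes a label. Move that point to $\infty$. The other points form a vector, taken modulo translation and scaling. So $X_I$ is birational to the projective space $\mathbb P(E/\mathbb R\cdot 1)$, where $E$ is the étale algebra corresponding to the other $n-1$ labels.

Otherwise, write $I=\{0,\infty,1,1',\dots,m,m'\}$ with $\kappa=(0\ \infty)(1\ 1')\cdots(m\ m')$. In the coordinates of §4 we have $\kappa(x_j)=1/x_{\kappa j}$. The field $\mathbb C(X_I)$ is generated by the $n-3$ functions
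$$v=x_{1'}/x_1,\qquad z_i=x_i/x_1,\qquad \kappa(z_i)=x_{1'}/x_{i'}\qquad(2\le i\le m),$$
and $\kappa(v)=v$. Hence $\mathbb R(X_I)$ is generated by the $n-3$ functions $v$, $\ z_i+\kappa(z_i)$ and $\sqrt{-1}\,(z_i-\kappa(z_i))$. So $X_I$ is rational. ∎
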